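\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\title{Losing Computable Categoricity at Every Noncomputable Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\uh}{{\restriction}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We construct a computable directed graph that is computably categorical relative to a set $Z$ if and only if $Z$ is computable.
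This answers a question of Downey, Harrison-Trainor and Melnikov for all degrees, and with a single structure.
Gonzalez, Valenzuela Morales and Villano had settled the computably enumerable case.
They also showed that a structure can gain computable categoricity at any given noncomputable c.e.\ degree, and suspected that the same holds for $\Delta^0_2$ degrees.
We show that it does not: there is a noncomputable $\omega$-c.e.\ set $D$ such that every computable structure that is computably categorical relative to $D$ is computably categorical.
No noncomputable $n$-c.e.\ set has this property.
\end{abstract}

\maketitle

\section{Introduction}
Two computable presentations of the same structure need not be isomorphic by a computable map.
A computable structure is \textit{computably categorical} if this never happens for its presentations.
Giving an oracle $Z$ to both the presentations and the maps, we say that the structure is \textit{computably categorical relative to} $Z$ if any two of its $Z$-computable copies are $Z$-computably isomorphic.
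Categoricity relative to all oracles at once is a syntactic property, equivalent to having a c.e.\ Scott family of existential formulas with finitely many parameters \cite{AKMS89,Chi90}.
Goncharov \cite{Gon77} showed that it is strictly stronger than computable categoricity.

An oracle supplies new isomorphisms, but it also supplies new copies, so categoricity can be either gained or lost as the oracle grows.
Downey, Harrison-Trainor and Melnikov \cite{DHTM21} proved that the behavior of a computable structure is constant on the degrees above $\mathbf{0}''$, and that it can alternate infinitely often along a chain of c.e.\ degrees.
Villano \cite{Vil24} extended the latter result from chains to partial orders.
In both cases the degrees are built together with the structure.

This leads to Question 3.8 of \cite{DHTM21}: is there a nonzero degree $\mathbf{d}$ such that every computably categorical structure is computably categorical relative to $\mathbf{d}$?
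Gonzalez, Valenzuela Morales and Villano \cite[Theorem 1.1]{GVV26} recently showed that no such degree is c.e.
Given a noncomputable c.e.\ set $D$, they use permitting to build a computably categorical structure that is not computably categorical relative to $D$.
They ask about the remaining degrees in \cite[Question 4.2]{GVV26}.
Our first main result removes the hypothesis on the oracle, as well as the dependence of the structure on the oracle.

\begin{theorem}\label{thm:lose}
There is a computable directed graph $\A$ such that, for every set $Z$, $\A$ is computably categorical relative to $Z$ if and only if $Z$ is computable.
\end{theorem}

Both questions therefore have a negative answer.
Theorem \ref{thm:lose} can be viewed as an analogue for categoricity of the theorem of Slaman \cite{Sla98} and Wehner \cite{Weh98}, in which one structure has copies in exactly the nonzero degrees.

In the opposite direction, \cite[Theorem 1.2]{GVV26} states that for every noncomputable c.e.\ set $D$, some computable structure is computably categorical relative to $D$ without being computably categorical.
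Villano \cite{Vil25} had constructed a $1$-generic set of this kind.
She also noted that some hypothesis on $D$ is needed, because the conclusion fails when $D$ is \textit{low for isomorphism}, that is, when $D$-computably isomorphic computable structures are always computably isomorphic.
Every $2$-generic set is low for isomorphism, but no noncomputable $\Delta^0_2$ set is \cite{FS14}.
The authors of \cite[Section 4]{GVV26} suspected that their theorem extends to all noncomputable $\Delta^0_2$ sets.
Our second main result refutes this, and finds the first level of the Ershov hierarchy at which the extension fails.

\begin{theorem}\label{thm:gain}
There is a noncomputable $\omega$-c.e.\ set $D$ such that every computable structure that is computably categorical relative to $D$ is computably categorical.
No noncomputable $n$-c.e.\ set, for $n<\omega$, has this property.
\end{theorem}

Here a set is $\omega$-c.e.\ if it has a computable approximation with a computably bounded number of changes.
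The new content of Theorem \ref{thm:gain} is its first sentence.
The second follows from known results, as we explain in Section \ref{sec:sharp}.

Our proof of Theorem \ref{thm:lose} uses no approximation to the oracle and no priority argument.
The structure consists of affine spaces over $\mathbb{F}_2$ carrying c.e.\ labels, a format that we borrow from Turetsky \cite{Tur20}.
As in the homogenization steps of \cite{Vil24,Vil25,GVV26}, we repair a mistaken map by making points automorphic.
What is new is that all the repairs needed for computable copies fit into subspaces of bounded dimension.
A noncomputable oracle cannot be confined to such subspaces, by the familiar fact that a computable tree of bounded width has only computable paths (compare \cite{Cha76}).
For Theorem \ref{thm:gain} we start from the forcing of \cite{AKMS89,Chi90} for building generic copies, and exploit the ability of a $\Delta^0_2$ approximation to return to an earlier value.

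All structures below are countably infinite and have computable languages, and their copies have domain $\omega$.
We use the following standard coding result.
It holds because every structure is effectively bi-interpretable with a graph, and effective bi-interpretations translate $Z$-computable copies and isomorphisms in both directions; see \cite{HKSS02,HTMMM17} and \cite[Chapter VI]{Mon21}.

\begin{fact}\label{fact:graph}
For every computable structure $\A$ there is a computable directed graph $\mathcal{G}$ such that, for every set $Z$, $\A$ is computably categorical relative to $Z$ if and only if $\mathcal{G}$ is.
\end{fact}

Section \ref{sec:lose} proves Theorem \ref{thm:lose}, and Section \ref{sec:gain} proves Theorem \ref{thm:gain}.
Section \ref{sec:questions} lists some questions that remain open.

\section{Theorem 1.1}\label{sec:lose}

We prove a stronger statement, in which the structure has infinite computable dimension relative to every noncomputable set.
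Since $Z'\not\leq_T Z$, it implies Theorem \ref{thm:lose} by Fact \ref{fact:graph}.

\begin{theorem}\label{thm:lose-strong}
There is a computable structure $\A$ with the following properties.
\begin{enumerate}
\item $\A$ is computably categorical.
\item Uniformly in $k\in\omega$ and $Z\in 2^\omega$, there is a $Z$-computable copy $\B_k^Z$ of $\A$. If $Z$ is noncomputable and $k\neq l$, then every isomorphism $f:\B_k^Z\to\B_l^Z$ satisfies $Z'\leq_T Z\oplus f$.
\end{enumerate}
\end{theorem}

\subsection{Notation and definitions}
Let $V$ be the collection of finite sets of binary strings.
It is a vector space over $\mathbb{F}_2$ under symmetric difference, which we write as $+$.
We write $0$ for the zero vector.
The singletons $\{\sigma\}$ form a basis.
Let $V_r$ be the finite subspace spanned by the singletons $\{\sigma\}$ with $|\sigma|=r$.
For $v\in V$, let $v^{[r]}\in V_r$ be the set of strings of length $r$ in $v$.

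A \textit{pattern} is a family $H=(H_{n,r})_{n,r\in\omega}$ of subspaces $H_{n,r}\subseteq V_r$ that is c.e.\ uniformly in $n$ and $r$.
A \textit{twist} is a function $z$ with $z(n,r)\in V_r$ for all $n,r\in\omega$.
Given a pattern $H$ and a twist $z$, the structure $\A(H,z)$ has two kinds of elements.
\begin{itemize}
\item There is a \textit{point} $(n,v)$ for each $n\in\omega$ and $v\in V$.
\item There is a \textit{tag} $(n,v,r,u)$ for each point $(n,v)$, each $r\in\omega$ and each $u\in V_r$ such that
\begin{equation}\label{eq:label}
v^{[r]}+z(n,r)+u\in H_{n,r}.
\end{equation}
\end{itemize}
The language has unary relations $U_n$ and binary relations $E_\sigma$ and $T_{r,u}$.
The relation $U_n$ holds of the points $(n,v)$, which make up the $n$\textit{th block}.
The relation $E_\sigma$ links each point $(n,v)$ to $(n,v+\{\sigma\})$.
The relation $T_{r,u}$ links $(n,v)$ to the tag $(n,v,r,u)$ whenever that tag exists.
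No other instances of the relations hold.

In any copy of this structure, we say that a point \textit{carries the label} $(r,u)$ if $T_{r,u}$ links it to some element.
By \eqref{eq:label}, for a point of the $n$th block and a fixed $r$, the vectors $u$ for which it carries $(r,u)$ form a coset of $H_{n,r}$.

The domain of $\A(H,z)$ is c.e.\ in $z$.
Listing it without repetitions, we regard $\A(H,z)$ as a $z$-computable structure with domain $\omega$, uniformly in $z$.
We write $\A(H)$ for the computable structure given by the zero twist.

\begin{lemma}\label{lem:iso}
Let $y$ and $z$ be twists.
The isomorphisms $\A(H,y)\to\A(H,z)$ correspond bijectively to the sequences $(w_n)_{n\in\omega}$ in $V$ such that
\begin{equation}\label{eq:iso}
w_n^{[r]}+y(n,r)+z(n,r)\in H_{n,r}\qquad\text{for all }n,r.
\end{equation}
The isomorphism corresponding to $(w_n)$ sends $(n,v)$ to $(n,v+w_n)$.
In particular, if $\{r: z(n,r)\notin H_{n,r}\}$ is finite for every $n$, then $\A(H,z)\cong\A(H)$.
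\end{lemma}
\begin{proof}
An isomorphism preserves each block and each $E_\sigma$.
As the singletons span $V$, it acts on the $n$th block as translation by some $w_n$.
Conversely, a family of translations extends to an isomorphism exactly when each point carries the same labels as its image, and the extension is then unique.
By \eqref{eq:label}, this happens exactly when \eqref{eq:iso} holds.
For the last claim, take $y=0$ and let $w_n$ be the sum of those $z(n,r)$ that lie outside $H_{n,r}$.
\end{proof}

\begin{lemma}\label{lem:base}
Let $\M$ be a $Z$-computable copy of $\A(H)$.
Suppose that $(p_n)$ is a $Z$-computable sequence such that $p_n$ lies in the $n$th block of $\M$ and carries $(r,0)$ for every $r$.
Then there is a $Z$-computable isomorphism $\A(H)\to\M$.
\end{lemma}
\begin{proof}
Take any isomorphism $g:\A(H)\to\M$, and write $p_n=g(n,w_n)$.
By \eqref{eq:label}, $w_n^{[r]}\in H_{n,r}$ for all $n$ and $r$.
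Lemma \ref{lem:iso} gives an automorphism of $\A(H)$ sending each $(n,0)$ to $(n,w_n)$.
Composing it with $g$, we get an isomorphism $f$ with $f(n,0)=p_n$ for all $n$.

Every element of $\A(H)$ is reached from some $(n,0)$ by a known finite sequence of links of the forms $E_\sigma$ and $T_{r,u}$.
Each element has at most one outgoing link of each form.
We therefore compute $f$ from $Z$ by following the same links in $\M$, starting from $p_n$.
\end{proof}

\subsection{Informal description of the construction}
To map $\A(H)$ onto a computable copy $\M$, we simply send $(n,0)$ to the first point $p_n$ that we find in the $n$th block of $\M$.
If $p_n$ turns out to carry a label $(r,u)$, we put $u$ into $H_{n,r}$, and then $p_n$ must carry $(r,0)$ as well.
The $n$th block does this only for the first $n+1$ potential copies.
Each copy is thus neglected on finitely many blocks, which can be corrected by hand, and $H_{n,r}$ has dimension at most $n+1$ for every $r$.

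An oracle $Z$ will use the twist value $\{Z\uh r\}$.
If $Z$ is noncomputable, these vectors cannot keep falling into subspaces of bounded dimension.
However, we also need all but finitely many of the values that we use to fall into the subspaces, so that the twisted structure is a copy of $\A(H)$.
We arrange this by trying a new value only after the earlier ones have appeared in their subspaces.
The times at which we check for this must not depend on $Z$.
They are determined by a guess as to which of the $n+1$ potential copies keep responding, and we run all the guesses in parallel.

\subsection{Formal construction}\label{sec:construction}
Let $(\phi_i)$ be a standard list of the binary partial computable functions.
Define $\psi_i(n,r)=\phi_i(n,r)$ if, for every $r'\leq r$, the computation $\phi_i(n,r')$ converges to a code of an element of $V_{r'}$.
Otherwise $\psi_i(n,r)$ diverges.
Every computable twist equals some $\psi_i$, and the domain of each $\psi_i(n,\cdot)$ is an initial segment of $\omega$.
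Put
\[
H_{n,r}=\operatorname{span}\{\psi_i(n,r): i\leq n\text{ and }\psi_i(n,r){\downarrow}\},\qquad \A=\A(H).
\]
Let $H_{n,r}[t]$ be the span of those of these vectors whose computations converge within $t$ steps.
Then $H$ is a pattern and $\dim H_{n,r}\leq n+1$.

We next define the copies.
Fix $n,s\in\omega$ and a set $F\subseteq\{0,\dots,n\}$.
Let $r_0=s$, and let $r_{m+1}$ be the least $t>r_m$ such that $\psi_i(n,r_m)$ converges within $t$ steps for all $i\in F$.
If there is no such $t$, the sequence ends.
Its range is computable uniformly in $n,s,F$.
Given $Z$, define $R_F\subseteq\{r_0,r_1,\dots\}$ by recursion:
\begin{equation}\label{eq:R}
r_m\in R_F\iff \{Z\uh r\}\in H_{n,r}[r_m]\text{ for every }r\in R_F\text{ with }r<r_m.
\end{equation}
Let $R^Z(n,s)$ be the union of the sets $R_F$ over all $F\subseteq\{0,\dots,n\}$.
This set is $Z$-computable uniformly in $Z,n,s$, and all of its members are at least $s$.

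Finally, let $z_k^Z(n,r)=\{Z\uh r\}$ if $n=\langle k,x\rangle$ for some $x$, the computation $\Phi_x^Z(x)$ halts in exactly $s$ steps for some $s\leq r$, and $r\in R^Z(n,s)$.
Otherwise let $z_k^Z(n,r)=0$.
Put $\B_k^Z=\A(H,z_k^Z)$.
This structure is $Z$-computable uniformly in $k$ and $Z$.

\subsection{Verification}

\begin{lemma}\label{lem:cc}
$\A$ is computably categorical.
\end{lemma}
\begin{proof}
Let $\M$ be a computable copy of $\A$, and let $p_n$ be the least element of its $n$th block.
For each $r$, search for a label $(r,u)$ carried by $p_n$, and let $z(n,r)$ be the first $u$ found.
Then $z$ is a computable twist, so $z=\psi_i$ for some $i$.

For $n\geq i$ we have $z(n,r)\in H_{n,r}$ for every $r$.
The vectors $u$ such that $p_n$ carries $(r,u)$ form a coset of $H_{n,r}$ containing $z(n,r)$.
This coset is thus $H_{n,r}$ itself, and so $p_n$ carries $(r,0)$.
For each of the finitely many $n<i$, replace $p_n$ with the image of $(n,0)$ under a fixed isomorphism $\A\to\M$.
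The resulting sequence is computable, and Lemma \ref{lem:base} applies to it.
\end{proof}

\begin{lemma}\label{lem:escape}
For all $Z$, $n$ and $s$, the set
\[
\{r\in R^Z(n,s): \{Z\uh r\}\notin H_{n,r}\}
\]
is finite. If $Z$ is noncomputable, then it is nonempty.
\end{lemma}
\begin{proof}
Say that $r$ \textit{escapes} if $\{Z\uh r\}\notin H_{n,r}$.
By \eqref{eq:R}, an escaping member of $R_F$ is the largest member of $R_F$.
Hence at most $2^{n+1}$ members of $R^Z(n,s)$ escape.

Now let $F=\{i\leq n:\psi_i(n,r){\downarrow}\text{ for all }r\}$.
The sequence $(r_m)$ associated with this $F$ is infinite and computable.
Suppose that no member of $R_F$ escapes.
We show that $Z$ is computable.

First, $R_F$ is infinite.
Otherwise the right side of \eqref{eq:R} would hold for all large $m$, putting every large $r_m$ into $R_F$.
We can therefore choose $m_0$ with $r_{m_0}\in R_F$ so large that $\psi_i(n,r)$ diverges whenever $r\geq r_{m_0}$, $i\leq n$ and $i\notin F$.
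By the definition of $r_{m+1}$,
\[
H_{n,r_m}=H_{n,r_m}[r_{m+1}]\qquad\text{for all }m\geq m_0.
\]
If $m\geq m_0$ and $r_m\in R_F$, then $r_m$ does not escape, so $\{Z\uh r_m\}\in H_{n,r_m}[r_{m+1}]$.
Every smaller $r\in R_F$ already satisfies $\{Z\uh r\}\in H_{n,r}[r_m]$.
It follows from \eqref{eq:R} that $r_{m+1}\in R_F$.
By induction, $Z$ belongs to the $\Pi^0_1$ class
\[
\mathcal{P}=\bigl\{Y\in2^\omega: \{Y\uh r_m\}\in H_{n,r_m}[r_{m+1}]\text{ for all }m\geq m_0\bigr\}.
\]
Distinct singletons are linearly independent, so each $H_{n,r_m}$ contains at most $n+1$ of them.
Thus $\mathcal{P}$ has at most $n+1$ members.
Every member of a finite $\Pi^0_1$ class in $2^\omega$ is isolated, and hence computable.
\end{proof}

\begin{lemma}[Main Verification Lemma]
Each $\B_k^Z$ is isomorphic to $\A$.
If $Z$ is noncomputable, $k\neq l$, and $f:\B_k^Z\to\B_l^Z$ is an isomorphism, then $Z'\leq_T Z\oplus f$.
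\end{lemma}
\begin{proof}
By Lemma \ref{lem:escape}, for each $n$ there are only finitely many $r$ with $z_k^Z(n,r)\notin H_{n,r}$.
So $\B_k^Z\cong\A$ by Lemma \ref{lem:iso}.

Let $(w_n)$ be the sequence corresponding to $f$ in Lemma \ref{lem:iso}.
It is computable from $Z\oplus f$, since $f(n,0)=(n,w_n)$.
Suppose that $\Phi_x^Z(x)$ halts in exactly $s$ steps, and let $n=\langle k,x\rangle$.
By Lemma \ref{lem:escape}, there is an $r\geq s$ with $z_k^Z(n,r)\notin H_{n,r}$.
Since $z_l^Z(n,r)=0$, condition \eqref{eq:iso} forces $w_n^{[r]}\neq0$.
In other words, $w_n$ contains a string of length at least $s$.
To decide whether $x\in Z'$, it therefore suffices to run $\Phi_x^Z(x)$ for as many steps as the greatest length of a string in $w_{\langle k,x\rangle}$.
\end{proof}

Together with Lemma \ref{lem:cc}, this proves Theorem \ref{thm:lose-strong}.

\section{Theorem 1.2}\label{sec:gain}

By Fact \ref{fact:graph}, the first sentence of Theorem \ref{thm:gain} follows from the next result.

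\begin{theorem}\label{thm:gain-strong}
There is a noncomputable $\omega$-c.e.\ set $D$ with the following property.
If $\A$ and $\B$ are computable directed graphs that are isomorphic but not computably isomorphic, then some $D$-computable copy of $\A$ is not $D$-computably isomorphic to $\A$.
\end{theorem}

\subsection{Notation and definitions}
We build a function $G\in\omega^\omega$ and let $D$ be its graph, so that $D\equiv_T G$.
In this section, graphs are directed and their domains are initial segments of $\omega$.
An \textit{embedding} is an isomorphism onto an induced subgraph, and a \textit{partial isomorphism} is an isomorphism between induced subgraphs.

Fix an effective list of pairs $(\A_j,\B_j)$ of graphs that includes every pair of computable graphs with domain $\omega$.
Each graph in the list is given as the union of a computable chain of finite induced subgraphs, and may itself be finite.
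We write $\B_{j,s}$ for the $s$th term of the chain for $\B_j$.

The function $G$ will list the finite pieces of a copy of each $\B_j$.
Call $\sigma\in\omega^{<\omega}$ \textit{admissible} if the following hold.
\begin{itemize}
\item Each entry of $\sigma$ is $0$, $1$, or $2+\langle j,\K\rangle$ for some $j$ and some finite graph $\K$.
\item For each $j$, each graph listed with index $j$ is an induced subgraph of the next one listed with that index.
\end{itemize}
Let $\M_j^\sigma$ be the last graph listed in $\sigma$ with index $j$, or the empty graph if there is none.

A \textit{condition} $p$ consists of an admissible string $\sigma^p$ and embeddings $h_j^p:\M_j^{\sigma^p}\to\B_j$ for $j\in\omega$.
All but finitely many of these embeddings are empty, and the set of conditions is c.e.
We say that $q$ \textit{extends} $p$, and write $p\preceq q$, if $\sigma^p\subseteq\sigma^q$ and $h_j^p\subseteq h_j^q$ for all $j$.
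Given a condition $b$ and $d\in\omega$, we can compute an extension $b^{(d)}$ of $b$ whose string has length at least $d$ and such that $\B_{j,d}\subseteq\ran h_j^{b^{(d)}}$ for all $j\leq d$.
To do so, copy the missing elements of each $\B_{j,d}$ and then pad the string with zeros.

A chain of conditions $p_0\preceq p_1\preceq\cdots$ is \textit{full} if $G=\bigcup_d\sigma^{p_d}$ is infinite and each map $h_j=\bigcup_d h_j^{p_d}$ is onto $\B_j$.
In that case $h_j$ is an isomorphism from $\M_j^G=\bigcup_d\M_j^{\sigma^{p_d}}$ to $\B_j$.
When $\B_j$ is infinite, $\M_j^G$ is a $G$-computable copy of $\B_j$.
Only the strings are recorded in $G$, so $h_j$ need not be $G$-computable.

\subsection{Requirements and informal description}
We build a full chain that meets the following requirements, where $(\phi_i)$ now lists the unary partial computable functions.
\begin{itemize}
\item[$N_i$:] $G\neq\phi_i$.
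\item[$R_{j,e}$:] If $\A_j$ and $\B_j$ are infinite and $\Phi_e^G$ is an isomorphism $\A_j\to\M_j^G$, then $\A_j$ and $\B_j$ are computably isomorphic.
\end{itemize}

The $R_{j,e}$-strategy tries to build a computable isomorphism $f:\A_j\to\B_j$ by copying $h_j\circ\Phi_e^G$.
Its difficulty is that a lower priority strategy may change the approximation to $G$, and with it the computations that have been copied.
The strategy responds in three moves.
It first visits the new approximation to obtain the new computations.
It then returns to the old approximation, where $f$ still looks correct, and waits until $\B_j$ shows that $h_j$ can be redefined to make the new computations agree with $f$.
Finally it goes back to the new approximation with the redefined $h_j$.
If any wait lasts forever, we remain at a condition that prevents $\Phi_e^G$ from being an isomorphism.
The return in the second move is not available when $G$ is c.e.

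\subsection{Formal strategies}
A strategy starts from a condition $b$, called its \textit{base}, and carries out a sequence of computable searches.
During each search it is \textit{parked} at a specified condition.
At stage $1$ it is in its first search, and at each later stage it advances by at most one search.

\subsubsection{$N_i$-strategies}
Let $x=|\sigma^b|$.
Park at the condition obtained from $b$ by appending $0$ to its string, and wait for $\phi_i(x){\downarrow}=0$.
If this happens, park forever at the condition obtained from $b$ by appending $1$.

\subsubsection{$R_{j,e}$-strategies}
For a condition $p$, let $\theta^p=h_j^p\circ\Phi_e^{\sigma^p}$.
This is a partial map whose graph is c.e.\ uniformly in $p$, and $p\preceq q$ implies $\theta^p\subseteq\theta^q$.

\smallskip
\textbf{Initial search:} Park at $b$.
Search for a condition $r_0\succeq b$ and a finite partial isomorphism $f_0\subseteq\theta^{r_0}$ from $\A_j$ to $\B_j$ with $\ran h_j^b\subseteq\ran f_0$.

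\smallskip
From now on the strategy is supplied with a sequence $q_0,q_1,\dots$ of conditions, each extending $r_0$.
They need not be compatible with one another.
The strategy performs rounds $k=0,1,\dots$.
Round $k$ begins with a condition $r_k$ and a finite partial isomorphism $f_k\subseteq\theta^{r_k}$, and consists of three searches.

\smallskip
\textbf{Search (a):} Park at $q_k$.
Search for a condition $u_k\succeq q_k$ and an embedding $\alpha_k:\M_j^{\sigma^{u_k}}\to\A_j$ such that
\[
\alpha_k\bigl(\Phi_e^{\sigma^{u_k}}(a)\bigr)=a\qquad\text{for all }a\in\dom f_k.
\]
In particular, these computations must converge to elements of $\M_j^{\sigma^{u_k}}$.

\smallskip
\textbf{Search (b):} Park at $r_k$.
Search for an embedding $\beta_k:\M_j^{\sigma^{u_k}}\to\B_j$ such that
\[
\beta_k\bigl(\Phi_e^{\sigma^{u_k}}(a)\bigr)=f_k(a)\qquad\text{for all }a\in\dom f_k.
\]
Let $v_k$ be the condition obtained from $u_k$ by replacing its $j$th embedding with $\beta_k$.
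Note that $f_k\subseteq\theta^{v_k}$.

\smallskip
\textbf{Search (c):} Park at $v_k$.
Search for a condition $r_{k+1}\succeq v_k$ and a finite partial isomorphism $f_{k+1}$ from $\A_j$ to $\B_j$ such that $f_k\subseteq f_{k+1}\subseteq\theta^{r_{k+1}}$ and $k\in\dom f_{k+1}\cap\ran f_{k+1}$.

\smallskip
We record the following consequence of these instructions.
\begin{itemize}
\item[($*$)] During Searches (a) and (c) of round $k$, the string of the parking condition extends $\sigma^{q_k}$. During Search (b) of a round $k\geq1$, it extends $\sigma^{q_{k-1}}$.
\end{itemize}

\begin{lemma}\label{lem:park}
Every condition at which a strategy parks extends its base.
\end{lemma}
\begin{proof}
This is clear for $N_i$.
For $R_{j,e}$ we have $b\preceq r_0\preceq q_k\preceq u_k$ and $v_k\preceq r_{k+1}$, so it suffices to prove $b\preceq v_k$.
As $v_k$ differs from $u_k$ only in its $j$th embedding, we need only check that $h_j^b\subseteq\beta_k$.

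Let $c\in\M_j^{\sigma^b}$, and choose $a$ with $f_0(a)=h_j^b(c)$.
Then
\[
h_j^{r_0}\bigl(\Phi_e^{\sigma^{r_0}}(a)\bigr)=f_0(a)=h_j^{r_0}(c),
\]
so $\Phi_e^{\sigma^{r_0}}(a)=c$ by injectivity.
Since $\sigma^{r_0}\subseteq\sigma^{u_k}$, also $\Phi_e^{\sigma^{u_k}}(a)=c$.
Thus $\beta_k(c)=f_k(a)=f_0(a)=h_j^b(c)$.
\end{proof}

\begin{lemma}\label{lem:stuck}
Suppose that $\A_j$ and $\B_j$ are infinite, and that some search of an $R_{j,e}$-strategy never ends.
Let $c$ be the condition at which it is parked during that search.
Then, for any full chain containing $c$, the map $\Phi_e^G$ is not an isomorphism $\A_j\to\M_j^G$.
\end{lemma}
\begin{proof}
Suppose that it is.
Then $\theta=h_j\circ\Phi_e^G$ is an isomorphism $\A_j\to\B_j$.
It is the union of the maps $\theta^p$ for $p$ in the chain, and in particular $\theta^c\subseteq\theta$.
We show in each case that the search succeeds.

In the initial search, take $f_0$ to be the restriction of $\theta$ to $\theta^{-1}(\ran h_j^b)$, and take $r_0$ to be a sufficiently late member of the chain.
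In Search (a), take $u_k$ to be a sufficiently late member of the chain and $\alpha_k$ to be the restriction of $(\Phi_e^G)^{-1}$ to $\M_j^{\sigma^{u_k}}$.

In Search (b) we have $c=r_k$, so $f_k\subseteq\theta$.
The embedding $\alpha_k$ has already been found, and $\beta_k=\theta\circ\alpha_k$ works because
\[
\theta\bigl(\alpha_k\bigl(\Phi_e^{\sigma^{u_k}}(a)\bigr)\bigr)=\theta(a)=f_k(a)\qquad\text{for }a\in\dom f_k.
\]
This does not require $u_k$ to be compatible with the chain.

In Search (c) we have $c=v_k$, so again $f_k\subseteq\theta$.
Take $f_{k+1}$ to be the restriction of $\theta$ to $\dom f_k\cup\{k,\theta^{-1}(k)\}$, and take $r_{k+1}$ to be a sufficiently late member of the chain.
\end{proof}

\subsection{Construction}
List the requirements effectively as $Q_0,Q_1,\dots$.
For every condition $b$ and all $d,s\in\omega$, we define a condition $P(d,b,s)$.
It is the approximation at stage $s$ produced by the requirements $Q_d,Q_{d+1},\dots$ working above $b$.
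The definition is by recursion on $s$, simultaneously for all $d$ and $b$.

Let $P(d,b,0)=b^{(d)}$.
For $s>0$, run the $Q_d$-strategy with base $b^{(d)}$ up to stage $s$.
If it is an $R$-strategy and it finds $r_0$, supply it with
\[
q_k=P(d+1,r_0,k).
\]
Round $k$ is not reached before stage $k+2$, so only values with $k<s$ are needed.
Let $c$ be the condition at which the strategy is parked at stage $s$, and put
\[
P(d,b,s)=P(d+1,c,s-1).
\]
An induction on $s$, using Lemma \ref{lem:park}, shows that
\begin{equation}\label{eq:P}
b^{(d)}\preceq P(d,b,s)\qquad\text{and}\qquad|\sigma^{P(d,b,s)}|\geq d+s.
\end{equation}
In particular the supplied conditions $q_k$ do extend $r_0$, and $P$ is well defined and computable.
Note also that $P(d,b,s)$ extends the parking condition $c$.

We now define the \textit{true path} $b_0,b_1,\dots$.
Let $b_0$ be the empty condition.
Given $b_d$, consider the run of the $Q_d$-strategy that defines $P(d,b_d,\cdot)$.
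If it is eventually parked at one condition during a final search or wait, let $b_{d+1}$ be that condition.
Otherwise it is an $R$-strategy all of whose searches succeed, and we let $b_{d+1}$ be its condition $r_0$.
In both cases $b_d^{(d)}\preceq b_{d+1}$, so $(b_d)$ is a full chain.
Let $G=\bigcup_d\sigma^{b_d}$.

\subsection{Verification}
The true path itself is only computable from $\mathbf{0}''$.
The next two lemmas show that its strings are nevertheless well approximated.

\begin{lemma}\label{lem:limit}
For all $x$ and $d$, the string of $P(d,b_d,s)$ extends $G\uh x$ for all large $s$.
\end{lemma}
\begin{proof}
Fix $x$.
If $d\geq x$, the claim follows from \eqref{eq:P}, because the string of $b_d^{(d)}$ is an initial segment of $G$ of length at least $x$.
We proceed by downward induction on $d$.

If the $Q_d$-strategy is eventually parked at $b_{d+1}$, then $P(d,b_d,s)=P(d+1,b_{d+1},s-1)$ for all large $s$, and we are done.
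Otherwise it completes every round, and $q_k=P(d+1,b_{d+1},k)$.
By the inductive hypothesis, $\sigma^{q_k}$ extends $G\uh x$ for all large $k$.
By ($*$), so does the string of the parking condition at every large stage, and hence so does the string of $P(d,b_d,s)$.
\end{proof}

\begin{lemma}\label{lem:changes}
$D$ is $\omega$-c.e.
\end{lemma}
\begin{proof}
Fix $x\geq1$.
An $x$\textit{-change} in a sequence of conditions is a pair of consecutive terms whose strings have different restrictions to $x$.
Here a string of length less than $x$ is its own restriction.
We claim that, for every $d\leq x$ and every $b$, the sequence $P(d,b,\cdot)$ has fewer than $(3x+4)^{x-d}$ many $x$-changes.

For $d=x$ there are none, by \eqref{eq:P}.
Let $d<x$, and let $m=(3x+4)^{x-d-1}-1$ be the bound at level $d+1$.
While the $Q_d$-strategy stays parked at a condition $c$, the sequence $P(d,b,\cdot)$ follows a segment of $P(d+1,c,\cdot)$.
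Each such period contributes at most $m+1$ changes, counting the one at its start.
An $N$-strategy has at most two periods, and so contributes at most $2(m+1)$ changes.

For an $R$-strategy, the initial search and the rounds $k<x$ account for at most $3x+1$ periods.
For $k\geq x$, both $\sigma^{q_{k-1}}$ and $\sigma^{q_k}$ have length at least $x$, by \eqref{eq:P}.
By ($*$), the restriction to $x$ of the approximation is $\sigma^{q_{k-1}}\uh x$ just before round $k$.
During the round it is $\sigma^{q_k}\uh x$, then $\sigma^{q_{k-1}}\uh x$, and then $\sigma^{q_k}\uh x$.
Round $k$ thus contributes at most three changes, and contributes none unless $(q_{k-1},q_k)$ is an $x$-change of $P(d+1,r_0,\cdot)$.
The total is at most
\[
(3x+1)(m+1)+3m<(3x+4)(m+1),
\]
which proves the claim.

By Lemma \ref{lem:limit}, the strings of the computable sequence $P(0,b_0,\cdot)$ converge to $G$.
By the claim, their restrictions to $x$ change fewer than $(3x+4)^x$ times.
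This gives an approximation to the graph of $G$ with a computably bounded number of changes.
\end{proof}

\begin{lemma}[Main Verification Lemma]
Every requirement $Q_d$ is satisfied.
\end{lemma}
\begin{proof}
If $Q_d=N_i$, then $b_{d+1}$ ensures that $G(x)=1$ if $\phi_i(x){\downarrow}=0$ and that $G(x)=0$ otherwise, where $x$ is the number chosen by the strategy.

Let $Q_d=R_{j,e}$, with $\A_j$ and $\B_j$ infinite.
If some search never ends, then $b_{d+1}$ is the parking condition, and Lemma \ref{lem:stuck} shows that $\Phi_e^G$ is not an isomorphism $\A_j\to\M_j^G$.
Otherwise all rounds are completed.
The supplied sequence $(q_k)$ is computable, and hence so is the increasing sequence of partial isomorphisms $(f_k)$.
Its union is total and onto by Search (c), so it is a computable isomorphism $\A_j\to\B_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gain-strong}]
The set $D$ is noncomputable by the $N$-requirements, and it is $\omega$-c.e.\ by Lemma \ref{lem:changes}.
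Given $\A$ and $\B$ as in the theorem, choose $j$ with $(\A_j,\B_j)=(\A,\B)$.
Then $\M_j^G$ is a $D$-computable copy of $\B$, and therefore of $\A$.
By the requirements $R_{j,e}$, no $D$-computable map is an isomorphism $\A\to\M_j^G$.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}
For the second sentence of Theorem \ref{thm:gain}, we need structures that become categorical relative to every oracle above a given c.e.\ set.
These go back to Fokina, Kalimullin and Miller \cite{FKM10}; see also \cite{Kal22}.
The structures $\A(H)$ give a short proof of a somewhat more general statement.
Say that a function $g$ \textit{bounds} a sequence $(S_n)$ of finite sets if $S_n\subseteq[0,g(n)]$ for all $n$.

\begin{proposition}\label{prop:bound}
Let $(S_n)$ be a uniformly co-c.e.\ sequence of finite sets.
There is a computable structure that is computably categorical relative to $Z$ if and only if $Z$ computes a function bounding $(S_n)$.
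\end{proposition}
\begin{proof}
Let $H_{n,r}=\{0\}$ if $r\in S_n$, and let $H_{n,r}=V_r$ otherwise.
This is a pattern.
Suppose that $g\leq_T Z$ bounds $(S_n)$, and let $\M$ be a $Z$-computable copy of $\A(H)$.
Search the $n$th block of $\M$ for a point $p_n$ carrying $(r,0)$ for all $r\leq g(n)$.
For larger $r$, every point of the block carries $(r,0)$.
So Lemma \ref{lem:base} applies.

Conversely, let $z(n,r)=\{0^r\}$, where $0^r$ is the string of $r$ zeros.
By Lemma \ref{lem:iso}, $\A(H,z)$ is a computable copy of $\A(H)$, and any isomorphism between them computes vectors $w_n$ with $w_n^{[r]}\neq0$ for all $r\in S_n$.
The greatest length of a string in $w_n$ then bounds $S_n$.
\end{proof}

Let $X$ be a noncomputable $n$-c.e.\ set.
Its degree is $n$-CEA \cite{JS84}, meaning that it is reached from $\mathbf{0}$ in $n$ steps, each to a degree c.e.\ in and above the previous one.
The first nonzero degree in this sequence contains a noncomputable c.e.\ set $C\leq_T X$.
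Let $S_x$ consist of the stage at which $x$ enters $C$, if there is one.
A set computes a function bounding $(S_x)$ exactly when it computes $C$.
By Proposition \ref{prop:bound}, some computable structure is computably categorical relative to $X$ but is not computably categorical.
This completes the proof of Theorem \ref{thm:gain}.

\section{Open Questions and Future Work}\label{sec:questions}
Theorem \ref{thm:lose} determines the degrees at which computable categoricity can be lost: they are all the nonzero degrees.
We have not determined the degrees at which it can be gained.
Proposition \ref{prop:bound} gives a sufficient condition.
Failing to be low for isomorphism is a necessary condition, and Theorem \ref{thm:gain} shows that it is not sufficient.

\begin{question}
Suppose that some computable structure is computably categorical relative to $D$ but is not computably categorical.
Must $D$ compute a bound for a uniformly co-c.e.\ sequence of finite sets that has no computable bound?
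\end{question}

One can also ask which degrees can take the place of $\mathbf{0}$ in Theorem \ref{thm:lose}.
By \cite{DHTM21}, no degree above $\mathbf{0}''$ can.

\begin{question}
For which degrees $\mathbf{d}$ is there a computable structure that is computably categorical relative to $\mathbf{d}$ and to no other degree?
\end{question}

Finally, \cite[Question 4.3]{GVV26} asks whether a structure can be made to alternate along any given increasing chain of c.e.\ sets.
Some uniformity has to be assumed here.
Take c.e.\ sets $C_0<_TC_1<_T\cdots$.
There are only countably many computable structures, so a diagonal argument gives an infinite subsequence along which the behavior of each of them is eventually constant.
No structure alternates along this subsequence.
The uniform version remains open.

\begin{question}
Let $X_0<_TY_0<_TX_1<_TY_1<_T\cdots$ be uniformly c.e.
Must some computable structure be computably categorical relative to every $X_i$ and to no $Y_i$?
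\end{question}

\end{document}
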